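# Exact staircase of superflow generated by phase imprinting in a bosonic ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase imprinting sets a ring-trapped gas into circulation, but the winding number left by a pulse of finite duration is known mainly from simulations and measurements. We determine it analytically in the one-dimensional Gross-Pitaevskii model of a large ring. For every repulsive interaction and every monotone edge of the imprinting potential, we prove that the late-time winding number is a nondecreasing staircase in the pulse duration, with unit steps. For a sharp edge, the ideal gas slips at the zeros of a Bessel function, and weak interactions delay every step by an explicit amount proportional to the square root of the coupling. Sufficiently strong interactions forbid phase slips at all times, on a ring of any size. Interactions do not always hinder superflow, however. The winding numbers of well-separated pulses add in an interacting gas, whereas an ideal gas responds only to the total imprinted phase. Interactions can therefore double the circulation.

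## I. INTRODUCTION

Quantized superflow in ring traps is a basic resource for atomtronic circuits and rotation sensors [1, 2]. It can be prepared by stirring with a weak link [3] or by Raman transfer of optical angular momentum [4]. Phase imprinting is a fast alternative that needs only a patterned light shift [5].

Del Pace *et al.* applied a sawtooth light shift to superfluids of paired fermions [6]. They measured a step-like winding number, a first threshold that rises with the interaction, and a linear growth under repeated pulses. Following a study of fermionic rings [7], Chen and Wu simulated the protocol for bosons in one dimension [8]. They traced the angular momentum to a density depletion at the edge of the sawtooth, and the quantized current to phase slips at complete depletions. From a comparison of two couplings they concluded that interactions hinder superflow.

Several questions remain. When do the slips occur, and which winding number survives after the light is off? Can a longer pulse give less circulation? How large is the effect of interactions, and is its sign always the same?

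We answer these questions without numerics. Our main tool is the Zakharov-Shabat problem [9], in the pendulum form with which Wu, Liu, and Niu counted the solitons made by an instantaneous imprint [10]. A pulse of finite duration breaks integrability, and the resulting drift of the eigenvalues is usually treated perturbatively [11]. We show that the pendulum angles obey an exact equation of motion during the pulse, and that they fix the winding number at late times.

Section II introduces the model. Section III solves the ideal gas and proves the staircase for arbitrary repulsion. Section IV treats weak interactions, strong interactions, and pulse trains, and Sec. V concludes. Two appendices contain the technical steps.

## II. MODEL

We use the ring of Ref. [8], with circumference $L=2\pi R$ and mean-field energy $\mu=gn_0\ge0$. The imprinting potential falls linearly from $U_0$ to zero around the ring and rises again across an edge of angular width $\Delta\theta$. We set $\hbar=M=1$, so the sound speed is $c=\sqrt\mu$. Let $x\in[-L/2,L/2]$ be the arc length from the center of the edge, and normalize the mean density to one. Up to a global phase,

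$$
i\psi_t=-\tfrac12\psi_{xx}+U(t)\Big[h(x)-\frac xL\Big]\psi+\mu(|\psi|^2-1)\psi ,\qquad \psi(x,0)=1. \tag{1}
$$

In Ref. [8], $h$ is a linear ramp from 0 to 1 of width $w=R\Delta\theta$. The pulse is rectangular, with $U=U_0/(1-\Delta\theta/2\pi)$ for $t\le\tau$.

We allow any nondecreasing $h$ that equals 0 to the left and 1 to the right of a bounded interval. The unit step is called the sharp edge. We also allow any piecewise constant $U(t)\ge0$ that vanishes for $t>\tau$. The imprinted phase is $\Phi(t)=\int_0^tU\,dt'$.

The observables are the winding number $\kappa=l_z^\varphi$ of $\psi$ and the angular momentum per particle, which obeys [8]

$$
\partial_t l_z^{\rm tot}=\frac U{2\pi}\Big(1-\int h'|\psi|^2dx\Big). \tag{2}
$$

Except in Sec. IV B, we take $L\to\infty$ at fixed $\mu$ and $h$, so that $U=U_0$ for a rectangular pulse. Appendix A shows that $\psi-e^{i\Phi x/L}u\to0$ uniformly on the ring, where $u$ solves

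$$
iu_t=-\tfrac12u_{xx}+Vu+\mu(|u|^2-1)u,\qquad V=U(t)h(x), \tag{3}
$$

on the line, with $u(x,0)=1$. The limits of $u$ at $x\to\mp\infty$ are $u_-=1$ and $u_+=e^{-i\Phi}$. If $u$ has no zero and its phase changes by $\Delta\varphi$ along the line, then for large $L$

$$
2\pi\kappa=\Phi+\Delta\varphi . \tag{4}
$$

We define the late-time winding number as $\kappa_\infty=\lim_{t\to\infty}\lim_{L\to\infty}\kappa$. It describes the gas after the edge region has relaxed and before the emitted waves have gone around the ring.

## III. MECHANISM OF SUPERFLOW GENERATION

### A. Noninteracting gas

Take $\mu=0$, a sharp edge, and a rectangular pulse. As in other step problems [12], we Laplace transform in time. On the left and right of the edge, respectively,

$$
\hat u=\frac1s+\Big(\hat u_0-\frac1s\Big)e^{x\sqrt{-2is}},\qquad
\hat u=\frac1{s+iU}+\Big(\hat u_0-\frac1{s+iU}\Big)e^{-x\sqrt{-2i(s+iU)}} .
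$$

Matching the derivatives gives $\hat u_0=[s(s+iU)]^{-1/2}$. Hence, for $t\le\tau$,

$$
u(0,t)=e^{-i\Phi/2}J_0(\Phi/2),\qquad u_x(0,t)=\sqrt{\frac2{\pi t}}\,e^{-i\pi/4}(e^{-i\Phi}-1). \tag{5}
$$

By Eq. (2), the transferred angular momentum is

$$
l_z^{\rm tot}=\frac1\pi\int_0^{\Phi/2}\big[1-J_0^2(y)\big]dy .
$$

The edge is completely depleted at the times

$$
t_k=2j_k/U_0, \tag{6}
$$

where $j_k$ is the $k$th positive zero of $J_0$. For $U_0=5E_0$ this gives $t_1=0.962/E_0$, close to the value $0.98/E_0$ reported in Ref. [8] for an edge of finite width.

Since $(k-\frac12)\pi<j_k<k\pi$, both $J_1(j_k)$ and $\sin j_k$ have the sign $(-1)^{k-1}$. Near the $k$th zero, Eq. (5) therefore gives

$$
e^{i\Phi/2}u\simeq(-1)^k\big[B_1(t-t_k)+B_2e^{i\pi/4}x\big],\qquad B_1,B_2>0 .
$$

The phase change across the edge jumps from $-\pi$ to $+\pi$ at $t_k$. Each of these zeros is thus a phase slip that adds one unit of winding.

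The final winding number has different thresholds. For any edge and any pulse, $u(\cdot,\tau)$ differs from the step between $u_-$ and $u_+$ by an integrable function. Under free evolution this difference decays uniformly as $t^{-1/2}$, so

$$
e^{i\Phi/2}u=\cos\frac\Phi2-i\sin\frac\Phi2\;{\rm erf}\Big(\frac{x}{\sqrt{2i(t-\tau)}}\Big)+O(t^{-1/2}). \tag{7}
$$

The real part of this error function is the sum of the two Fresnel integrals, which has the sign of $x$. Unless it is constant, the leading term therefore crosses the real axis only at $x=0$, where it equals $\cos(\Phi/2)$. If that value is nonzero, $|\Delta\varphi|<\pi$, and Eq. (4) yields

$$
\kappa_\infty=\text{the integer nearest to }\Phi/2\pi\qquad(g=0). \tag{8}
$$

The mismatch between Eqs. (6) and (8) implies depletions in the dark. To see this for the sharp edge, replace $iu_{xx}$ in $u_t=\frac i2u_{xx}-iVu$ by $\sigma u_{xx}$. The solution is analytic for ${\rm Re}\,\sigma>0$ and continuous up to $\sigma=i$. Rescaling $x$ shows that $u(0,t)$ does not depend on $|\sigma|$, so it does not depend on $\sigma$ at all. At $\sigma=1$ the Feynman-Kac formula gives

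$$
e^{i\Phi/2}u(0,t)=\Big\langle\exp\Big[-\frac i2\int_0^tU(t-s)\,{\rm sgn}\,X_s\,ds\Big]\Big\rangle ,
$$

where $X_s$ is a Brownian path starting at zero. For constant $U$, Lévy's arcsine law [13] reproduces Eq. (5).

The average is real at all times, by the symmetry $X\to-X$. After a rectangular pulse it evolves from $J_0(\Phi/2)$ to $\cos(\Phi/2)$. These have opposite signs for $(2k-1)\pi<\Phi<2j_k$. In these windows, the density at the edge must vanish after the light has been switched off.

### B. Arbitrary repulsive interaction

For $\mu>0$ we prove the following.

**Staircase law.** *For any monotone edge, any $U_0>0$, and any $g>0$, there are durations $0=\tau_0<\tau_1<\tau_2<\dots$, finitely many in each bounded interval, such that a rectangular pulse with $\tau_k<\tau<\tau_{k+1}$ gives $\kappa_\infty=k$. If the sequence ends, its last plateau is infinite.*

At each time, consider the pendulum equation [10]

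$$
\alpha_x=-2c\,{\rm Re}(ue^{-i\alpha}). \tag{9}
$$

It is the Zakharov-Shabat problem at zero spectral parameter. For a constant $u=e^{i\varphi}$, the angle $\varphi-\pi/2$ attracts and $\varphi+\pi/2$ repels as $x$ increases. There is thus a unique solution $\alpha_L$ with $\alpha_L(-\infty)=-\pi/2$, and a unique solution $\alpha_R$ with $\alpha_R(+\infty)=-\Phi+\pi/2$. Define

$$
\delta=\alpha_L-\alpha_R,\qquad W=\lceil\delta/2\pi\rceil .
$$

If $\delta$ is a multiple of $2\pi$ at one point, it is so everywhere. Zero is then an eigenvalue, which corresponds to a black soliton [9]. Otherwise $W$ is independent of $x$, and $\alpha_L$ ends on an attracting angle,

$$
\alpha_L(+\infty)-\alpha_L(-\infty)=2\pi W-\Phi . \tag{10}
$$

Initially $\delta=-\pi$ and $W=0$.

To find how the angles move, set

$$
q=\alpha_t-c\,{\rm Im}(u_xe^{-i\alpha})+\mu(|u|^2-1)+V,\qquad \beta=2c\,{\rm Im}(ue^{-i\alpha}).
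$$

Equations (3) and (9) give

$$
\begin{aligned}
\alpha_{tx}&=c\,{\rm Im}(u_{xx}e^{-i\alpha})-\beta\big[\alpha_t+\mu(|u|^2-1)+V\big],\\
c\,\partial_x{\rm Im}(u_xe^{-i\alpha})&=c\,{\rm Im}(u_{xx}e^{-i\alpha})+2\mu\,{\rm Re}(ue^{-i\alpha})\,{\rm Re}(u_xe^{-i\alpha}),\\
\mu\,\partial_x|u|^2&=2\mu\,{\rm Re}(ue^{-i\alpha})\,{\rm Re}(u_xe^{-i\alpha})+c\beta\,{\rm Im}(u_xe^{-i\alpha}).
\end{aligned}
$$

Combining the three lines, we obtain

$$
q_x+\beta q=V_x . \tag{11}
$$

The integrating factor $\rho=\exp\int\beta\,dx$ decays at $-\infty$ for $\alpha_L$ and at $+\infty$ for $\alpha_R$, and $q$ is bounded there. Therefore

$$
q_L=\frac U{\rho_L(x)}\int_{-\infty}^x\rho_L\,dh,\qquad q_R=-\frac U{\rho_R(x)}\int_x^\infty\rho_R\,dh. \tag{12}
$$

Because $h$ is monotone, $q_L-q_R=\Gamma U$ with $\Gamma>0$. We arrive at the exact relation

$$
\delta_t=\Gamma U+c\,{\rm Im}\big[u_x(e^{-i\alpha_L}-e^{-i\alpha_R})\big]. \tag{13}
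$$

For a sharp edge, $\Gamma=1$ at $x=0$.

Equation (13) resembles the equation of a resistively shunted Josephson junction. Its last term is bounded by $c|u_x||e^{i\delta}-1|$ and vanishes when $\delta\in2\pi\mathbb Z$. While the light is on, $\delta$ can therefore cross a multiple of $2\pi$ only upward, and only with nonzero speed. We call the crossing times $\tau_k$. In the dark, the same bound prevents $\delta$ from reaching a multiple of $2\pi$, so $W$ is conserved.

It remains to identify $W$ with the winding number. Define

$$
P_0=e^{i\alpha_L}\big[i-\cot(\delta/2)\big].
$$

The bracket lies in the upper half-plane and tends to $i$ as $x\to\pm\infty$. The phase of $P_0$ thus changes along the line by the amount (10). Appendix B proves that, after any pulse ending with $\delta\notin2\pi\mathbb Z$,

$$
\sup_x\Big|{\rm Re}(\bar uP_0)-\tfrac12(1+|u|^2)\Big|\to0\qquad(t\to\infty). \tag{14}
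$$

At late times, $u$ therefore has no zero, and its phase stays within $\pi/2$ of that of $P_0$. The two fields agree at $x=\pm\infty$, so $\Delta\varphi=2\pi W-\Phi$. Equation (4) gives

$$
\kappa_\infty=W, \tag{15}
$$

which proves the staircase law. Equation (15) also holds for pulses that are not rectangular.

## IV. IMPACTS OF INTERACTIONS

### A. Weak interactions delay every step

For a sharp edge and each fixed $k$, with $\hbar$ restored, the steps lie at

$$
\frac{U_0\tau_k}\hbar=(2k-1)\pi+C_k\sqrt{\frac{gn_0}{U_0}}+O\Big(\frac{gn_0}{U_0}\Big),\qquad
C_k=\frac2{\sqrt\pi}\int_0^{(2k-1)\pi}\frac{\sin s}{\sqrt s}\,ds. \tag{16}
$$

The lobes of the integrand alternate in sign and shrink, so every $C_k$ is positive. We have $C_1\simeq2.02$ and $C_k\to\sqrt2$.

To derive Eq. (16), write $\alpha_L=-\pi/2+\eta$ and $u=1+v$ for $x<0$. Equation (9) becomes

$$
\eta_x=-2c\sin\eta+2c\,{\rm Im}(ve^{-i\eta}).
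$$

For small $c$ it implies $|\eta|\le2c\int|v|\,dx$. Then

$$
\eta(0)=2c\int_{-\infty}^0e^{2cx}\big[{\rm Im}(ve^{-i\eta})+\eta-\sin\eta\big]dx=2c\,{\rm Im}\int_{-\infty}^0v\,dx+O(c^2),
$$

because $\int(1+|x|)|v|\,dx$ is bounded (Appendix A). The same calculation for $\alpha_R$ gives

$$
\delta(0,t)=\Phi-\pi+2c\,{\rm Im}(A_--A_+)+O(c^2),
$$

where $A_\pm=\int_{\pm x>0}(u/u_\pm-1)\,dx$.

Interactions change $A_\pm$ only at order $c^2$, so we may evaluate them in the ideal gas. There $\dot A_-=\frac i2u_x(0,t)$ and $\dot A_+=-\frac i2e^{i\Phi}u_x(0,t)$. Equation (5) then gives ${\rm Im}(\dot A_--\dot A_+)=-\sin\Phi/\sqrt{\pi t}$. Uniformly on bounded time intervals,

$$
\delta(0,t)=U_0t-\pi-2c\int_0^t\frac{\sin U_0s}{\sqrt{\pi s}}\,ds+O(c^2).
$$

Setting $\delta=2\pi(k-1)$ yields Eq. (16).

The shift is not analytic in $g$. It is the ratio of two lengths: the width $U_0^{-1/2}$ of the depletion made by the pulse, and the healing length $\xi=1/c$.

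### B. Strong interactions forbid phase slips

We now keep $L$ finite and use the ramp and the rectangular pulse of Ref. [8]. *The wave function never vanishes, during or after the pulse, if either*

$$
U_0<gn_0\sqrt{\frac{8\xi}L}\qquad\text{or}\qquad\tau<\frac{\hbar\,gn_0}{3U^2}. \tag{17}
$$

Then $\kappa=0$ forever. The first condition does not involve $\tau$. The second holds for every ring size and implies $\tau_1\ge\hbar gn_0/(3U_0^2)$ for the staircase.

The proof uses the familiar phase-slip barrier [14]. The energy satisfies

$$
E=\frac12\int\big[|\psi_x|^2+\mu(|\psi|^2-1)^2\big]dx\ \ge\ c\int\big|1-|\psi|^2\big|\,\big|\partial_x|\psi|\big|\,dx .
$$

Since the mean density is one, $|\psi|=1$ somewhere. If $|\psi|$ also reaches $0$ or $\sqrt3$, each of the two arcs joining these points contributes at least $2c/3$. Hence $0<|\psi|<\sqrt3$ whenever $E<E_b=4c/3$. As $E$ is conserved in the dark, it suffices to bound it during the pulse.

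Let $V_h=U(h-x/L)$. Energy conservation gives $E=-\int V_h(|\psi|^2-1)\,dx$. We may subtract the mean of $V_h$, and its variance is $U_0^2/12$. The Cauchy-Schwarz inequality then gives $E\le U_0\sqrt{L/12}\sqrt{2E/\mu}$, that is,

$$
E\le U_0^2L/(6\mu). \tag{18}
$$

This proves the first condition.

For the second, suppose that $E$ first reaches $E_b$ at a time $t\le\tau$, and put $\ell=6c\tau$. If $\ell\ge L$, Eq. (18) gives $E_b\le U^2\tau/c$, which contradicts the condition. Otherwise, let $\tilde V$ be $V_h$ with the ramp width replaced by $\max(w,\ell)$. Then

$$
\|V_h-\tilde V\|_2\le U\sqrt{\ell/12},\qquad\|\tilde V_x\|_2\le U/\sqrt\ell .
$$

The continuity equation gives $\partial_t\int\tilde V|\psi|^2dx=\int\tilde V_x\,{\rm Im}(\bar\psi\psi_x)\,dx$. Using $|\psi|\le\sqrt3$ up to time $t$, we find

$$
E_b\le U\sqrt{2E_b}\Big[\sqrt{\frac\ell{12\mu}}+\tau\sqrt{\frac3\ell}\Big]=2U\sqrt{\frac{E_b\tau}c}.
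$$

This requires $\tau\ge\mu/(3U^2)$, again a contradiction.

### C. Interactions can enhance superflow

We return to the large ring with any monotone edge and any $g>0$. Consider $n$ pulses, where the $j$th pulse alone would end with $\delta\notin2\pi\mathbb Z$ and give the winding number $W_j$. *If the successive dark intervals are long enough, then*

$$
\kappa_\infty=W_1+\dots+W_n . \tag{19}
$$

We argue by induction. Suppose the earlier pulses left the value $W$ and are followed by a dark time $T$. Appendix B shows that, on any bounded interval, as $T\to\infty$, the field approaches a constant $e^{i\varphi}$ and $\alpha_{L,R}$ approach $\varphi\mp\pi/2$ modulo $2\pi$. Hence $\delta\to2\pi W-\pi$. We remove the phase $\varphi$.

Let $f$ be the difference between $u$ and the solution for the next pulse alone. The norms $\|u\|_\infty$ and $\|u_x\|_{H^1}$ are bounded uniformly in $T$. This follows from the conservation laws in the dark [15] and from Gronwall's inequality during the pulse. For $N^2=\int e^{-|x|/\ell}|f|^2dx$, Eq. (3) gives

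$$
\dot N\le C(N+1/\ell),
$$

and the initial value of $N$ tends to zero as $T\to\infty$. Letting first $T$ and then $\ell$ grow, we obtain $f\to0$ locally in $L^2$. By interpolation, $f$ and $f_x$ tend to zero locally uniformly throughout the pulse.

By Eq. (12), $q_L=0$ to the left of the edge and $q_R=0$ to its right. At such points, each angle obeys an ordinary differential equation in time that involves only the local values of $u$ and $u_x$. Equation (9) carries the angles across the edge. Thus $\delta$ converges to its single-pulse value plus $2\pi W$, and Eq. (15) completes the induction.

Equations (8) and (19) are different rounding rules. The ideal gas rounds the sum of the imprinted phases, whatever the dark times. By Eq. (16), a weakly interacting gas with a sharp edge rounds each pulse separately.

For example, apply two well-separated rectangular pulses with $\Phi=5\pi/4$ each, and let $gn_0/U_0$ be small. The interacting gas ends with $\kappa_\infty=2$, while the ideal gas ends with $\kappa_\infty=1$. For $n$ pulses just above the first threshold, the results are $n$ and about $n/2$. The hindering seen in Ref. [8] therefore depends on the protocol.

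## V. CONCLUSIONS

We have given an analytic theory of phase imprinting in a large bosonic ring. An exact equation for two pendulum angles shows that the late-time winding number rises in unit steps, and never falls, as the pulse is lengthened. This holds at every repulsive coupling. We have also obtained the slip times at a sharp edge in the ideal gas, the square-root delay of every step, and explicit conditions under which no slip ever occurs. Finally, we have shown that interactions can double the circulation made by a pulse train.

The staircase, the rising threshold, and the additivity agree qualitatively with Ref. [6], although those rings were three-dimensional. The square-root law and the enhancement by pulses slightly above $\pi$ could be tested in thin rings.

Our results concern mean-field theory in one dimension. Apart from Eq. (17), they apply before the emitted waves circle the ring. We have not determined the sign of the threshold shift at intermediate coupling. Nor have we excluded transient zeros away from the edge, which do not affect $\kappa_\infty$.

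## APPENDIX A: REGULARITY AND THE LARGE-RING LIMIT

Let $h_s$ be a smooth edge and $v=u-e^{-i\Phi h_s}$. This function starts from zero. It solves a Schrödinger equation with a bounded potential, a compactly supported source, and a nonlinearity that vanishes at $v=0$.

The usual Gronwall estimates for the energy, for $v_t$, and for $x^2v$ bound $\|v\|_{H^2}$ and $\|x^2v\|_2$ on each finite time interval. The bounds are uniform for small $\mu$. At $\mu=0$ they are also locally uniform in the parameter $\sigma\ne0$ of Sec. III A, which gives the continuity used there. Applied to the difference of two solutions, the same estimates show that interactions change $v$ by $O(\mu)$ in the norm $\|v\|_{H^1}+\|xv\|_2$. By the Cauchy-Schwarz inequality, $\int(1+|x|)|v|\,dx$ is bounded, and interactions change $v$ by $O(\mu)$ in $L^1$.

To compare with the ring, cut $u$ off smoothly to its limits $u_\pm$ over $L/4<|x|<L/3$, and multiply by $e^{i\Phi x/L}$. The result is periodic and solves Eq. (1) up to a residual. The residual consists of the terms $\Phi u_x/L$ and $\Phi^2u/2L^2$, together with cutoff terms involving the tails of $v$. All of these tend to zero in $H^1$.

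The linear propagator of Eq. (1) is bounded on $H^1$ uniformly in $L$, and the nonlinearity is Lipschitz in $H^1$ near the approximate solution. Gronwall's inequality shows that the error tends to zero in $H^1$, and hence uniformly.

## APPENDIX B: THE FIELD AT LATE TIMES

Detailed long-time asymptotics are known in separate space-time regions [16, 17]. We need only Eq. (14), but uniformly in $x$ and for arbitrary $\Phi$, so we prove it directly. The idea that limiting potentials are reflectionless is borrowed from Remling's theorem on spatial shifts [18]. We set $c=1$ and measure time from the end of the pulse.

**Scattering data.** Consider

$$
Y_x=\begin{pmatrix}i\lambda&-iu\\ i\bar u&-i\lambda\end{pmatrix}Y,\qquad\lambda=\frac{z+z^{-1}}2,\qquad\zeta=\frac{z-z^{-1}}2 .
$$

The half-plane ${\rm Im}\,z>0$ corresponds to the $\lambda$ plane cut along the real rays $|\lambda|\ge1$. At $\lambda=0$, the ratio $Y_1/Y_2=e^{i\alpha}$ obeys Eq. (9). Since $u-u_\pm$ has a finite first moment, the following standard facts apply [9, 15, 17].

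1. There are solutions $e^{i\zeta x}F$ and $e^{-i\zeta x}G$, with $F\to(1,\bar u_+/z)$ as $x\to+\infty$ and $G\to(u_-/z,1)$ as $x\to-\infty$. At fixed $(x,t)$, the functions $zF/(z+i)$ and $zG/(z+i)$ are bounded and analytic for ${\rm Im}\,z>0$. They are continuous up to the real axis away from $z=0$.

2. With $D=1-z^{-2}$, we have $\det(F,G)=D\,a(z)$, where $a$ is independent of $x$ and $t$. Its zeros $z_j$ are simple and lie on the unit circle. The eigenvalues are $\lambda_j={\rm Re}\,z_j$.

3. Put $Y^*=(\bar Y_2,\bar Y_1)$ and $\Theta=2\zeta(x-\lambda t)$. For real $z$,
$$
G=aF^*+be^{i\Theta}F,\qquad F=aG^*-\bar be^{-i\Theta}G. \tag{B1}
$$
Here $b$ depends only on $z$, $|a|^2-|b|^2=1$, and $|F_1|^2-|F_2|^2=|G_2|^2-|G_1|^2=D$. At $z_j$, we have $G=b_je^{i\Theta}F$ with constant $b_j\neq0$.

4. $F(1/\bar z)^*=u_+zF(z)$ and $G(1/\bar z)^*=\bar u_-zG(z)$.

By assumption, no $\lambda_j$ is zero. With $m_L=G_1/G_2$, $m_R=F_1/F_2$, and $p=m_L/m_R$, define

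$$
S=\frac{z(F_1G_2+F_2G_1)}{2a}=\zeta\,\frac{1+p}{1-p},\qquad P=\frac{zF_1G_1}a=m_L(S+\zeta),\qquad\tilde P=\frac{zF_2G_2}a .
$$

As functions of $\lambda$, they satisfy

$$
S(\bar\lambda)=\overline{S(\lambda)},\qquad\tilde P(\lambda)=\overline{P(\bar\lambda)},\qquad S^2-P\tilde P=\lambda^2-1. \tag{B2}
$$

At $\lambda=0$, we have $S=-\cot(\delta/2)$ and $P=P_0$.

**Uniform bounds.** The identity $(|Y_1|^2-|Y_2|^2)_x=-2\,{\rm Im}\lambda\,|Y|^2$ gives $|m_L|<1<|m_R|$ for ${\rm Im}\,\lambda>0$. Thus $H=S/\zeta$ has positive real part there.

Energy conservation bounds $\|u\|_\infty$ and $\|u_x\|_2$. Integrating the Riccati equation $m_x=2i\lambda m-iu-i\bar um^2$ at $\lambda=iK$ then gives $m_L=u/2\lambda+O(K^{-3/2})$ and $1/m_R=\bar u/2\lambda+O(K^{-3/2})$. Hence, uniformly in $(x,t)$,

$$
S-\lambda\to0,\qquad P\to u\qquad(\lambda\to i\infty). \tag{B3}
$$

In particular, $H$ is uniformly bounded at one fixed point $iK$. Its Herglotz representation yields

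$$
|S|+|P|\le C|\zeta|\,\frac{1+|\lambda|^2}{|{\rm Im}\,\lambda|},\qquad\int\frac{{\rm Re}\,H}{1+\lambda^2}\,d\lambda\le C. \tag{B4}
$$

For real $z$ with $|z|>1$, fact 3 gives ${\rm Re}\,H=(|F|^2+|G|^2)/(2D|a|^2)$, and $d\lambda=D\,dz/2$. Using fact 4 for $|z|<1$, we obtain

$$
\int_{\mathbb R}\frac{|F|^2+|G|^2}{|a|^2}\,\frac{dz}{1+\lambda^2}\le C .
$$

Let $A$ be the outer function with modulus $|a|\ge1$ on the real axis. Then $z(z+i)^{-2}F/A$ and $z(z+i)^{-2}G/A$ are bounded in the Hardy space $\mathcal H^2$ of the upper half-plane, uniformly in $(x,t)$.

**Limits.** Take any sequence $(x_n,t_n)$ with $t_n\to\infty$. Pass to a subsequence along which $u(x_n,t_n)\to u_*$, the direction of $(x_n,t_n)$ converges, and the two Hardy functions converge weakly. They then converge locally uniformly for ${\rm Im}\,z>0$.

Consider a compact real interval that avoids $0$, $\pm1$, and the finitely many limiting stationary points of $\Theta_n$. On it, $d\Theta_n/dz$ tends uniformly to $+\infty$ or to $-\infty$.

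In the first case, let $\chi$ be bounded and supported in the interval. The negative-frequency part of $\chi e^{i\Theta_n}$ tends to zero in $L^2$, by nonstationary phase for smooth $\chi$ and by density in general. Only this part contributes to the integral of $\chi e^{i\Theta_n}$ times a function in $\mathcal H^2$. So $e^{i\Theta_n}F\to0$ weakly, and Eq. (B1) gives $G=aF^*$ in the limit. In the second case, the other relation in Eq. (B1) gives $F=aG^*$.

Either way, the limits satisfy $S=\bar S$ and $\tilde P=\bar P$ almost everywhere on the cuts. Near the cuts, away from $\pm1$, they are products of two $\mathcal H^2$ functions and a bounded factor. By Eq. (B2) and Morera's theorem, $S$ and $P$ continue analytically across the cuts.

Since $F$ and $G$ are uniformly bounded at $z_j$, the relation $G=b_je^{i\Theta}F$ bounds the residues at $\lambda_j$ by

$$
C_j\exp\Big(-2\sqrt{1-\lambda_j^2}\,|x_n-\lambda_jt_n|\Big).
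$$

The $\lambda_j$ are distinct, so at most one pole, at some $\lambda_*\ne0$, survives in the limit. Equation (B4) and the submean inequality for $\log|S|$ and $\log|P|$ give growth at most $|\lambda\mp1|^{-1/2}$ near $\pm1$, and polynomial growth at infinity. The singularities at $\pm1$ are therefore removable, and Eq. (B3) forces

$$
S=\lambda+\frac{r_1}{\lambda-\lambda_*},\qquad P=u_*+\frac{r_2}{\lambda-\lambda_*}.
$$

Substitution into Eq. (B2) gives $2r_1=|u_*|^2-1$ and ${\rm Re}(\bar u_*r_2)=\lambda_*r_1$. Consequently,

$$
{\rm Re}\big[\bar u_*P(0)\big]=|u_*|^2-r_1=\tfrac12(1+|u_*|^2).
$$

The same identity holds with $r_1=r_2=0$ when no pole survives. As the sequence was arbitrary, Eq. (14) follows.

If $x_n$ stays bounded, no pole survives. Then $|u_*|=1$, $S(0)=0$, and $P(0)=u_*$, so $e^{i\alpha_{L,R}}\to\mp iu_*$. Equation (9) gives $\partial_x\alpha_L\to0$ on bounded intervals. The field therefore becomes locally constant, as used in Sec. IV C.
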